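\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}

\begin{document}

\title{infinite divisibility and limit theorems for quantum instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinitely divisible instrument of a finite quantum system belongs to a continuous convolution semigroup, and we find its L\'evy--Khintchine representation. This answers a question left open by Maassen. We also prove Khintchine's limit theorem for instruments, and we describe all limits of convolution powers and of their outcome distributions.
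\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite-dimensional $C^*$-algebra, for instance the algebra $M_d$ of complex matrices. An \emph{instrument} on $\A$ is a Borel measure $\mu$ on $\R^m$ whose values are completely positive maps of $\A$, normalized by $\mu(\R^m)1=1$ \cite{DL}. It describes a measurement whose outcome, in the state $\varphi$, has the distribution $\varphi(\mu(\cdot)1)$. Performing two measurements in succession and adding the outcomes yields the \emph{convolution}
\[
(\mu*\nu)(B)=\iint 1_B(x+y)\,\mu(dx)\circ\nu(dy),
\]
whose unit is $\iota=\delta_0\,\id$. An instrument is \emph{infinitely divisible} if it is the $n$th convolution power of an instrument for every $n$. An array $\{\nu_{nk}:n\ge1,\,1\le k\le k_n\}$ of instruments is \emph{infinitesimal} if
\[
\lim_{n\to\infty}\max_{1\le k\le k_n}\|\nu_{nk}(U)-\id\|=0
\]
for every open neighborhood $U$ of zero. When $\A=\C$, the theorems of L\'evy and Khintchine say that three classes coincide: the infinitely divisible laws, the members of continuous convolution semigroups, and the limits of infinitesimal arrays. The classical proofs break down for other algebras. The Fourier transform of an infinitely divisible instrument can be singular, and convolution roots need not form a tight family. For example, a two-state chain which changes state at each step, recording $c$ in one direction and $-c$ in the other, is a square root of $\iota$ for every $c$.

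Convolution semigroups of instruments model measurement in continuous time \cite{BLP}. Holevo introduced infinite divisibility into this subject \cite{H1}, studied the convergence of repeated measurements to continuous ones \cite{H2}, and classified the continuous semigroups starting at $\iota$ by a L\'evy--Khintchine formula \cite{H3,H4}. The passage in the opposite direction, from one infinitely divisible element to a semigroup, is known when there is no outcome. Kingman \cite{Ki} treated invertible stochastic matrices, and Denisov \cite{De} showed that an infinitely divisible channel on $M_d$ is the product of an idempotent channel and the exponential of a Lindblad generator. For instruments, Maassen \cite[Section 4]{Ma} recently pointed out that no suitable generalization of the classical embedding theorem is known, and for that reason he took the whole semigroup as his starting point.

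We supply this generalization. An instrument $\mu$ is infinitely divisible if and only if it lies in a continuous convolution semigroup starting at an idempotent instrument, and this happens if and only if its Fourier transform has the form
\[
\hat\mu(\la)=\hat\alpha(\la)\,e^{L(\la)}\,\hat\beta(\la).
\]
Here $L$ is a L\'evy--Khintchine exponent on an algebra $\B$ no larger than $\A$, and $\alpha,\beta$ are instruments between the two algebras with $\beta*\alpha=\iota$. The semigroup can start at $\iota$ exactly when the channel $\mu(\R^m)$ is invertible. We then show that the infinitely divisible instruments are precisely the weak limits of sequences $\nu_n^{*n}$, and also precisely the limits of infinitesimal arrays with commuting rows. For arbitrary instruments $\nu_n$ and arbitrary exponents $k_n\to\infty$, the limits of $\nu_n^{*k_n}$ involve just one more factor, which has finite order. The same formula gives all limits of the outcome distributions, even when the instruments themselves do not converge. None of these results needs a moment, ergodicity or rate assumption. Both the embedding theorem and the limit theorem fail in infinite dimensions.

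The commutative case is a classical subject. An instrument on $\C^s$ is the transition kernel of a Markov chain with $s$ states together with a random increment. The limit laws for triangular schemes of such chains were found by Dobrushin \cite{Do} for the occupation time of one of two states, and by Meshalkin \cite{Me} for the occupation time of one of $s$ states. Our last theorem covers arbitrary increments.

We replace tightness by compactness in the Bohr compactification, and return to $\R^m$ by a map which is discontinuous but preserves convolution. Splitting a measure along the cosets of a subgroup is a standard device in the study of measure algebras \cite{GM}. The compact group of cluster points of the roots, which we use for centering, is familiar from the embedding problem on groups \cite[Chapter III]{He}.

Section 2 collects the facts about Fourier transforms and matrices that we need, and constructs the map just mentioned. The embedding theorem is proved in Section 3 and the limit theorems in Section 4.

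\section{Preliminaries}

All algebras are finite-dimensional until the last two paragraphs of the paper, and linear maps carry the operator norm. A \emph{completely positive measure} from $\B$ to $\A$ is a finite Borel measure whose values are completely positive maps $\B\to\A$. We write $\bar\mu$ for its total mass. We call $\mu$ an instrument if $\bar\mu1=1$, and a \emph{subinstrument} if $\bar\mu1\le1$. The instruments on $\A$ form the set $\I(\A)$, and a unital completely positive map $\theta$ is identified with the instrument $\delta_0\theta$. For subinstruments $\mu,\nu$ we have
\begin{equation}\label{mono}
\overline{\mu*\nu}\,1\le\bar\mu1\le1 .
\end{equation}
In particular $\mu$ is an instrument whenever $\mu*\nu$ is. The Fourier transform
\[
\hat\mu(\la)=\int e^{i\langle\la,x\rangle}\,\mu(dx),\qquad\la\in\R^m,
\]
determines $\mu$ and turns convolution into composition. For a subinstrument each $\hat\mu(\la)$ is a contraction.

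Let $G$ be the Bohr compactification of $\R^m$, that is, the dual of the discrete group $\R^m$ \cite{Ru}. It contains $\R^m$ as a $\sigma$-compact subgroup. Denote by $\I_G(\A)$ the set of regular completely positive measures on $G$ with unital total mass. The weak* topology on this set is the topology of pointwise convergence of Fourier transforms. Thus $\I_G(\A)$ is compact, it contains $\I(\A)$, and its convolution is jointly continuous.

If $\tau$ is a faithful state, then $\|\mu(B)\|\le C\,\tau(\mu(B)1)$ for every completely positive measure $\mu$. The theorems of Bochner and L\'evy, applied to the scalar measure on the right, give the following statement (compare \cite[Section 3]{Ma}).

\begin{thm}\label{levy}
\begin{enumerate}
\item An element of $\I_G(\A)$ belongs to $\I(\A)$ if and only if its Fourier transform is continuous at zero.
\item A sequence of completely positive measures on $\R^m$ converges weakly if and only if the Fourier transforms converge pointwise to a function continuous at zero. That function is then the transform of the limit.
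\end{enumerate}
\end{thm}

A \emph{continuous semigroup} is a weakly continuous family $(\mu_t)_{t\ge0}$ of instruments with $\mu_s*\mu_t=\mu_{s+t}$. The instrument $\mu_0$ is idempotent, but it may differ from $\iota$. A \emph{rational semigroup} satisfies the same equation for $s,t$ in the set $\Q_+$ of positive rationals, with no continuity requirement.

An \emph{exponent} on $\B$ is a continuous function $L$ such that $e^{tL}$ is the Fourier transform of an instrument on $\B$ for every $t\ge0$. The exponents on a full matrix algebra are given explicitly by Holevo's formula \cite{H3,H4,Ma}, as sums of a Lindblad generator and of drift, diffusion and jump terms. Our proofs do not use that formula. We only record how the general case reduces to it. Let $p_1,\dots,p_r$ be the minimal central projections of $\B$.

\begin{prop}\label{exp}
The exponents on $\B$ are the functions
\[
L(\la)X=\sum_{i=1}^rL_i(\la)(p_iX)+\hat J(\la)X-\tfrac12(YX+XY),\qquad Y=\bar J1,
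\]
where $L_i$ is an exponent on the matrix algebra $p_i\B$ and $J$ is a completely positive measure.
\end{prop}

\begin{proof}
Call a continuous function $F$ admissible if every $e^{tF}$, $t\ge0$, is the transform of a completely positive measure. By the Lie product formula and Theorem \ref{levy}, sums of admissible functions are admissible. The function $\hat J$ and the constant maps $X\mapsto\pm\frac12(YX+XY)$ are admissible. Hence every $L$ of the stated form is admissible, and it is an exponent because $L(0)1=0$.

Conversely, let $e^{tL}=\hat\sigma_t$, and write $T_{ij}X=p_iT(p_jX)$ for the blocks of a map $T$. For $i\ne j$ the function $L_{ij}=\lim_q q(\hat\sigma_{1/q})_{ij}$ is the transform of a completely positive measure. Let $J$ be the sum of these measures. On $p_i\B$ we have $e^{tL_{ii}}=\lim_q((\hat\sigma_{t/q})_{ii})^q$, so $L_{ii}$ is admissible there. The same holds for $L_i(\la)X=L_{ii}(\la)X+\frac12(YX+XY)$, and $L(0)1=0$ gives $L_i(0)p_i=0$.
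\end{proof}

In the next two lemmas $V$ is a finite-dimensional complex normed space.

\begin{lem}\label{rat}
Let $(T_t)_{t\in\Q_+}$ be contractions of $V$ with $T_sT_t=T_{s+t}$.
\begin{enumerate}
\item All $T_t$ have the same range and the same kernel, and $V$ is the direct sum of these two subspaces.
\item If $T_1$ is invertible, the cluster points of $T_t$ as $t\downarrow0$ form a torus $K\subset GL(V)$. Moreover $T_t=\theta_te^{tA}$, where $t\mapsto\theta_t$ is a homomorphism of $\Q$ into $K$, and $A$ commutes with $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=V_1\oplus V_0$, with $T_1$ invertible on $V_1$ and nilpotent on $V_0$. Each $T_t$ preserves both subspaces. It is invertible on $V_1$ and nilpotent on $V_0$, since one of its powers is a power of $T_1$. With $D=\dim V$ we get $T_t=(T_{t/D})^D=0$ on $V_0$. This proves (1).

For (2), extend $T$ to a homomorphism on $\Q$. It is bounded on bounded sets, because $T_{-t}=T_{k-t}T_k^{-1}$ for integers $k>t>0$. The closure $H$ of its graph in $\R\times GL(V)$ is therefore an abelian Lie group, and the projection $H\to\R$ is onto, with compact kernel $\{0\}\times K$. Choose a one-parameter subgroup $(t,e^{tA})$ of $H$, and set $\theta_t=T_te^{-tA}\in K$. Every element of $K$ equals $\lim T_{t_n}=\lim\theta_{t_n}$ for some rationals $t_n\to0$. Since $\Q$ has no proper subgroup of finite index, all $\theta_t$ lie in the identity component of $K$. So $K$ is a torus. The cluster points of $T_t$ as $t\downarrow0$ form a nonempty closed subsemigroup of $K$, hence a subgroup. This subgroup contains every element of $K$ or its inverse, so it equals $K$.
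\end{proof}

\begin{lem}\label{spec}
There is a constant $C$, depending only on $V$, such that every contraction $T$ of $V$ satisfies
\[
\|T-\id\|\le C\max\{|z-1|:z\text{ is an eigenvalue of }T\}.
\]
\end{lem}

\begin{proof}
Otherwise there are contractions $T_n=\id+a_nN_n$ with $\|N_n\|=1$ and $0<a_n\le2$, such that the spectral radius of $N_n$ tends to zero. We may assume that $a_n\to a$ and $N_n\to N$, where $N$ is nilpotent and nonzero. If $a>0$, then $(\id+aN)^k$ is a contraction for every $k$. If $a=0$, then $e^{sN}=\lim T_n^{\lfloor s/a_n\rfloor}$ is a contraction for every $s>0$. In both cases a nonconstant polynomial would be bounded.
\end{proof}

The last lemma of this section is our substitute for tightness.

\begin{lem}\label{rho}
There is a map $\rho$ from $\I_G(\A)$ to the subinstruments on $\A$ with the following properties.
\begin{enumerate}
\item $\rho(\sigma*\sigma')=\rho(\sigma)*\rho(\sigma')$, and $\rho(\mu)=\mu$ for $\mu\in\I(\A)$.
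\item If $\rho(\sigma)$ is an instrument, it has the same total mass as $\sigma$.
\item If $\varphi$ is a state and the measure $\varphi(\sigma(\cdot)1)$ is carried by $\R^m$, then this measure equals $\varphi(\rho(\sigma)(\cdot)1)$.
\end{enumerate}
Consequently, an instrument with a $q$th root in $\I_G(\A)$ has a $q$th root in $\I(\A)$.
\end{lem}

\begin{proof}
The group $\R^m$ is divisible, so its identity map extends to a homomorphism $\pi:G\to\R^m$ of abstract groups. The cosets of $\R^m$ are Borel subsets of $G$, and at most countably many of them are charged by $\sigma$. We can thus write
\[
\sigma=\sum_j\delta_{a_j}*\sigma_j+\sigma_c ,
\]
where the points $a_j$ lie in distinct cosets, the $\sigma_j$ are completely positive measures on $\R^m$, and $\sigma_c$ is a completely positive measure vanishing on every coset. Define
\[
\rho(\sigma)=\sum_j\delta_{\pi(a_j)}*\sigma_j .
\]
This does not depend on the representatives $a_j$, since $\pi(a+x)=\pi(a)+x$ for $x\in\R^m$. By Fubini's theorem, a convolution vanishes on every coset as soon as one of its factors does. Also,
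\[
(\delta_a*\sigma_j)*(\delta_b*\sigma'_k)=\delta_{a+b}*\sigma_j*\sigma_k',\qquad\pi(a+b)=\pi(a)+\pi(b).
\]
These two facts give (1). The total masses of $\sigma$ and $\rho(\sigma)$ differ by the completely positive map $\bar\sigma_c$, which is zero if it annihilates $1$. This proves (2). In (3), only the restriction of $\sigma$ to $\R^m$ contributes to either measure. Finally, $\sigma^{*q}=\mu\in\I(\A)$ implies $\rho(\sigma)^{*q}=\mu$, and $\rho(\sigma)$ is an instrument by \eqref{mono}.
\end{proof}

\section{Infinitely Divisible Instruments}

A \emph{reduction} of $\A$ is a triple $(\B,\alpha,\beta)$ of the following kind. The algebra $\B$ is a unital $C^*$-subalgebra of a corner $e\A e$, where $e\in\A$ is a projection. The instrument $\alpha$ goes from $\B$ to $\A$, the instrument $\beta$ goes from $\A$ to $\B$, and $\beta*\alpha=\iota$. In this situation $\alpha*\beta$ is idempotent. We first show that all idempotents arise in this way. For channels this goes back to Choi and Effros \cite{CE}. An idempotent instrument, however, can have a nontrivial outcome. An example is the two-state chain which jumps from $i$ to a uniformly chosen state $j$ and records $j-i$.

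\begin{prop}\label{idem}
If $\varepsilon\in\I(\A)$ and $\varepsilon*\varepsilon=\varepsilon$, then $\varepsilon=\alpha*\beta$ for some reduction $(\B,\alpha,\beta)$.
\end{prop}

\begin{proof}
Set $P=\bar\varepsilon$, and assume first that $\omega\circ P=\omega$ for a faithful state $\omega$. Let $\N_\la$ be the range of the projection $\hat\varepsilon(\la)$. Note that $\N_\la^*=\N_{-\la}$. Consider the unital completely positive map $\Psi(f)=\int\varepsilon(dx)f(x)$ on the bounded continuous functions $f:\R^m\to\A$. For $X\in\N_\la$ and $f(x)=e^{i\langle\la,x\rangle}X$ we have $\Psi(f)=X$ and $\Psi(f^*f)=P(X^*X)$. The Schwarz inequality gives $P(X^*X)\ge X^*X$. Equality holds, because $\omega$ takes the same value on both sides. The same applies to $ff^*$. Choi's theorem on multiplicative domains \cite{Ch} now gives $\Psi(fg)=X\Psi(g)$ and $\Psi(gf)=\Psi(g)X$ for all $g$. Thus, for $X\in\N_\la$, $Y\in\A$ and $\kappa\in\R^m$,
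\begin{equation}\label{mod}
\hat\varepsilon(\la+\kappa)(XY)=X\,\hat\varepsilon(\kappa)(Y),\qquad
\hat\varepsilon(\la+\kappa)(YX)=\hat\varepsilon(\kappa)(Y)\,X .
\end{equation}
In particular $\N_\la\N_\kappa\subset\N_{\la+\kappa}$, and $\B=\N_0$ is a unital $C^*$-subalgebra. Let $\B'$ be its commutant in $\A$.

By \eqref{mod}, the element $v=\hat\varepsilon(\la)1$ lies in $\N_\la\cap\B'$. For small $\la$ it is invertible, and $v(v^*v)^{-1/2}$ is a unitary in $\N_\la\cap\B'$. The closed subgroup
\[
H=\{(\la,u):u\text{ is a unitary in }\N_\la\cap\B'\}
\]
of $\R^m\times U(\A)$ therefore projects onto $\R^m$. Lift the standard basis vectors $e_k$ to elements $(e_k,iC_k)$ of the Lie algebra of $H$. The $C_k$ are selfadjoint and belong to $\B'$. The bracket of two such elements lies over $\la=0$, so $W=[C_j,C_k]$ belongs to $\B$. Then $W^*$ commutes with $C_j$, and $\tr(W^*W)=\tr(W^*[C_j,C_k])=0$ for a faithful trace $\tr$. Hence the $C_k$ commute. Their joint spectral decomposition gives
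\[
u(\la)=e^{i\langle\la,C\rangle}=\sum_c e^{i\langle\la,c\rangle}Q_c\in\N_\la\cap\B',
\]
with finitely many points $c\in\R^m$ and projections $Q_c\in\B'$. Using \eqref{mod} once more,
\[
\hat\varepsilon(\la)Y=u(\la)P(u(\la)^*Y)=P(Yu(\la)^*)u(\la).
\]
Since $u(\la)$ commutes with $\B$, we obtain $P(u(\la)^*Y)=P(Yu(\la)^*)$ for all $\la$ and $Y$. It follows that $P(Q_cY)=P(YQ_c)=P(Q_cYQ_c)$. The formulas
\begin{align*}
\hat\alpha(\la)X&=u(\la)X=\sum_ce^{i\langle\la,c\rangle}Q_cXQ_c,&&X\in\B,\\
\hat\beta(\la)Y&=P(u(\la)^*Y)=\sum_ce^{-i\langle\la,c\rangle}P(Q_cYQ_c),&&Y\in\A,
\end{align*}
thus define instruments, and $\alpha*\beta=\varepsilon$, $\beta*\alpha=\iota$.

In general, fix a faithful state $\tau$ and let $e$ be the support projection of $\tau\circ P$. Then $\varepsilon(B)(1-e)=0$ for every Borel set $B$, so $\varepsilon(B)X=\varepsilon(B)(eXe)$ by the Schwarz inequality. Let $\alpha_0(B)$ be the restriction of $\varepsilon(B)$ to $e\A e$, and set $\beta_0(B)X=e(\varepsilon(B)X)e$. We have $\alpha_0*\beta_0=\varepsilon$. The instrument $\beta_0*\alpha_0$ on $e\A e$ is idempotent, and its total mass preserves the faithful state $\tau\circ P|_{e\A e}$. Factor it as $\alpha_1*\beta_1$ by the first part of the proof, and take $\alpha=\alpha_0*\alpha_1$ and $\beta=\beta_1*\beta_0$.
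\end{proof}

The next lemma replaces the classical fact that an infinitely divisible characteristic function has no zeros.

\begin{lem}\label{rank}
Let $(\mu_t)$ be a rational semigroup in $\I(\A)$. There is a reduction $(\B,\alpha,\beta)$ such that, for every $\la$, the map $\hat\alpha(\la)\hat\beta(\la)$ is the projection onto the range of $\hat\mu_1(\la)$ along its kernel. The instruments $\mu'_t=\beta*\mu_t*\alpha$ form a rational semigroup on $\B$, every $\hat\mu'_t(\la)$ is invertible, and $\mu_t=\alpha*\mu_t'*\beta$.
\end{lem}

\begin{proof}
The projection in question exists by Lemma \ref{rat}(1). Call it $E(\la)$. The cluster points of $\mu_t$ in $\I_G(\A)$ as $t\downarrow0$ form a nonempty compact semigroup, which contains an idempotent $\sigma$. The map $\hat\sigma(\la)$ vanishes on the kernel of $\hat\mu_1(\la)$ and preserves its range. On that range $|\det\hat\mu_t(\la)|=|\det\hat\mu_1(\la)|^t\to1$, so $\hat\sigma(\la)$ is invertible there. Hence $\hat\sigma(\la)=E(\la)$, and $\sigma*\mu_1=\mu_1*\sigma=\mu_1$.

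Put $\varepsilon=\rho(\sigma)$. It is idempotent and $\varepsilon*\mu_1=\mu_1*\varepsilon=\mu_1$. So $\varepsilon$ is an instrument, and $\hat\varepsilon(0)=E(0)$ by Lemma \ref{rho}(2). The projections $\hat\varepsilon(\la)$ depend continuously on $\la$, so they all have the rank of $\hat\mu_1(0)$. Near zero the rank of $\hat\mu_1(\la)$ is at least as large. Together with $\hat\varepsilon\hat\mu_1=\hat\mu_1\hat\varepsilon=\hat\mu_1$, this forces $\hat\varepsilon(\la)=E(\la)$ near zero. Thus $\hat\sigma$ is continuous at zero, and $\sigma=\rho(\sigma)=\varepsilon$ by Theorem \ref{levy}. Apply Proposition \ref{idem} to $\varepsilon$. The remaining assertions hold because $\hat\alpha(\la)$ maps $\B$ bijectively onto the range of $E(\la)$, with inverse $\hat\beta(\la)$.
\end{proof}

We also need to know the reversible instruments. The first step of the following proof is the usual one for channels; see \cite[Section III]{WC}.

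\begin{lem}\label{rev}
Let $\gamma\in\I_G(\B)$ satisfy $|\det\hat\gamma(\la)|=1$ for all $\la$. Then $\theta=\bar\gamma$ is a $*$-automorphism and $\hat\gamma(\la)X=\theta(z(\la)X)$, where $z$ is a homomorphism of $\R^m$ into the central unitaries of $\B$. Suppose in addition that $\theta$ fixes the center pointwise, and that $\mu\in\I(\B)$ commutes with $\gamma$. Then each $\hat\mu(\kappa)$ commutes with $\theta$ and with multiplication by each $z(\la)$.
\end{lem}

\begin{proof}
The contraction $\theta$ has unimodular eigenvalues, so it is diagonalizable and $\theta^{-1}$ is a limit of positive powers of $\theta$. Thus $\theta^{-1}$ is completely positive, and the Schwarz inequality for $\theta$ and $\theta^{-1}$ shows that $\theta$ is a $*$-automorphism. The values of $\theta^{-1}*\gamma$ are dominated by $\id$ in the completely positive order. By Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Ar}, such maps are multiplications by central elements. This gives the formula for $\hat\gamma$ with $z=\sum_iz_ip_i$, where each $z_i$ is the transform of a probability measure on $G$. The determinant condition gives $|z_i|=1$, so each $z_i$ is a character.

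If $\theta$ fixes the center, it is inner and preserves a faithful trace $\tr$. Set $f_{ij}(\la)=\tr(p_i\,\hat\mu(\la)(p_j))$. Applying $\hat\gamma\hat\mu=\hat\mu\hat\gamma$ to $p_j$ yields $z_if_{ij}=z_jf_{ij}$. If the $(i,j)$ block of $\mu$ is nonzero, then $f_{ij}(0)>0$ and $f_{ij}$ is continuous. So $z_i=z_j$ near zero, and hence everywhere. Therefore $\hat\mu(\kappa)$ commutes with multiplication by $z(\la)$. It commutes with $\hat\gamma(\kappa)$ as well, and so with $\theta$.
\end{proof}

\begin{prop}\label{emb}
Let $(\mu_t)$ be a rational semigroup in $\I(\B)$ such that $\hat\mu_1(\la)$ is invertible for every $\la$. Then $\hat\mu_1=e^L$ for an exponent $L$ on $\B$. This exponent can be chosen so that $L(\la)$ commutes with $\hat\nu(\la)$ whenever the instrument $\nu$ commutes with all $\mu_t$.
\end{prop}

\begin{proof}
We begin by centering the semigroup. Let $\mathcal C$ be the set of instruments commuting with all $\mu_t$. It contains each $\mu_t$. Write $\bar\mu_t=\theta_te^{tA}$ with $\theta_t\in K$, as in Lemma \ref{rat}(2). Every $\theta\in K$ is the total mass of a cluster point $\gamma\in\I_G(\B)$ of $\mu_t$ as $t\downarrow0$. This $\gamma$ commutes with $\mathcal C$ and satisfies $|\det\hat\gamma|=1$. By Lemma \ref{rev}, $K$ consists of automorphisms. They fix the center because $K$ is connected, and the same lemma then shows that they commute with $\mathcal C$. Consequently
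\[
\mu_t^\circ=\theta_t^{-1}*\mu_t
\]
is a rational semigroup of instruments. It commutes with $\mathcal C$ and with $K$, and its total masses are $e^{tA}$.

Fix $R>0$, and let $F=\hat\mu_1^\circ$. The eigenvalues of $F(\la)$ for $|\la|\le R$ have moduli in an interval $[c,1]$ with $c>0$. Each point of this ball has a neighborhood on which the spectrum of $F$ misses some fixed ray issuing from the origin. By compactness there is an integer $N$ such that every subset of the ball of diameter at most $R/N$ lies in one of these neighborhoods.

Let $q\ge1$ be an integer, let $|\la|\le R$, and let $\zeta$ be an eigenvalue of $\hat\mu^\circ_{1/q}(\la)$. There is a continuous path $\zeta(s)$, $0\le s\le1$, of eigenvalues of $\hat\mu^\circ_{1/q}(s\la)$ with $\zeta(1)=\zeta$ \cite[Theorem II.5.2]{Ka}. The number $\zeta(s)^q$ is an eigenvalue of $F(s\la)$, so its argument changes by at most $2\pi$ on each interval $[(j-1)/N,j/N]$. Moreover $\zeta(0)=e^{a/q}$ for an eigenvalue $a$ of $A$. Hence $\zeta=e^{w/q}$, where $\Re w\le0$ and
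\[
|w|\le\|A\|+2\pi N+|\log c| .
\]
Thus $|\zeta-1|\le|w|/q$, and Lemma \ref{spec} provides a constant $M=M(R)$ such that $\|\hat\mu_{1/q}^\circ(\la)-\id\|\le M/q$. Since we are dealing with contractions, it follows that
\[
\|\hat\mu_t^\circ(\la)-\hat\mu_s^\circ(\la)\|\le M|t-s|,\qquad
\|\hat\mu_t^\circ(\la)-\id\|\le Mt
\]
for $s,t\in\Q_+$ and $|\la|\le R$. Therefore $\hat\mu_t^\circ(\la)=e^{tL^\circ(\la)}$ with $\|L^\circ(\la)\|\le M$. The function $L^\circ$ is the locally uniform limit of $q(\hat\mu^\circ_{1/q}-\id)$, so it is continuous. By Theorem \ref{levy} it is an exponent. Finally, choose a one-parameter subgroup $e^{tS}$ of the torus $K$ with $e^S=\theta_1$. It commutes with every $L^\circ(\la)$, and $L=S+L^\circ$ has the required properties.
\end{proof}

\begin{thm}\label{main}
For $\mu\in\I(\A)$, each of the following conditions implies the other two:
\begin{enumerate}
\item The instrument $\mu$ is infinitely divisible.
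\item There is a continuous semigroup $(\mu_t)_{t\ge0}$ with $\mu_1=\mu$.
\item There are a reduction $(\B,\alpha,\beta)$ and an exponent $L$ on $\B$ such that
\[
\hat\mu(\la)=\hat\alpha(\la)\,e^{L(\la)}\,\hat\beta(\la),\qquad\la\in\R^m .
\]
\end{enumerate}
When they hold, the rank of $\hat\mu(\la)$ does not depend on $\la$. The semigroup can be chosen with $\mu_0=\iota$ if and only if $\bar\mu$ is invertible.
\end{thm}

\begin{proof}
If (3) holds, then $\hat\mu_t=\hat\alpha e^{tL}\hat\beta$ defines a continuous semigroup, and the rank of $\hat\mu(\la)$ is $\dim\B$. Clearly (2) implies (1).

Assume (1), and choose instruments $\nu_n$ with $\nu_n^{*n!}=\mu$. For $t\in\Q_+$ let $\sigma_t\in\I_G(\A)$ be the limit of $\nu_n^{*tn!}$ along a fixed free ultrafilter. (The exponent $tn!$ is an integer for large $n$.) Then $\sigma_s*\sigma_t=\sigma_{s+t}$ and $\sigma_1=\mu$. The subinstruments $\rho(\sigma_t)$ satisfy the same relations. They are instruments by \eqref{mono}, since $\rho(\sigma_t)*\rho(\sigma_{k-t})=\mu^{*k}$ for integers $k>t$. Lemma \ref{rank} and Proposition \ref{emb} now give (3).

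If $\bar\mu$ is invertible, then $\dim\B=\dim\A$, and the semigroup obtained from (3) starts at $\alpha*\beta=\iota$. Conversely, if $\mu_0=\iota$, then $\bar\mu_{1/q}$ is invertible for large $q$, and so is its power $\bar\mu$.
\end{proof}

In contrast with the classical case, the semigroup is not unique. For a noncentral projection $p$, the conjugations by $e^{2\pi itp}$ form a nonconstant semigroup which returns to $\iota$ at $t=1$.

\section{Limits of Convolution Products}

We start with Khintchine's theorem. The rounding argument in its proof is a standard one from discrepancy theory; compare \cite{BF}.

\begin{thm}\label{khin}
For $\mu\in\I(\A)$, each of the following conditions implies the others:
\begin{enumerate}
\item The instrument $\mu$ is infinitely divisible.
\item There are instruments $\nu_n$ such that $\nu_n^{*n}\to\mu$ weakly.
\item There is an infinitesimal array, with equal entries in each row, such that $\nu_{n1}*\cdots*\nu_{nk_n}\to\mu$ weakly.
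\item There is an infinitesimal array, with commuting entries in each row, such that $\nu_{n1}*\cdots*\nu_{nk_n}\to\mu$ weakly.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (3) implies (4). If (2) holds, any cluster point of $\nu_{qn}^{*n}$ in $\I_G(\A)$ is a $q$th root of $\mu$, and (1) follows from Lemma \ref{rho}.

Assume (1), and let $(\mu_t)$ be the semigroup given by Theorem \ref{main}. Take $k_n=n^2$ and $\nu_{nk}=(1-\frac1n)\iota+\frac1n\mu_{1/n}$. This array is infinitesimal. The convolution of the $n$th row is
\[
\Pr(Z_n=0)\,\iota+\sum_{j\ge1}\Pr(Z_n=j)\,\mu_{j/n},
\]
where $Z_n$ is binomial with parameters $n^2$ and $1/n$. Since $Z_n/n\to1$ in probability, (3) holds.

Assume (4). Fix an integer $q\ge1$ and a finite set $\Lambda\subset\R^m$. For large $n$ the principal logarithms
\[
A_{nk}=(\log\hat\nu_{nk}(\la))_{\la\in\Lambda},\qquad1\le k\le k_n,
\]
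are defined, they commute, and $\max_k\|A_{nk}\|\to0$. They lie in a real vector space whose dimension $N$ does not depend on $n$. The polytope
\[
\Big\{x\in[0,1]^{k_n}:\sum_kx_kA_{nk}=\frac1q\sum_kA_{nk}\Big\}
\]
is nonempty, and a vertex $x$ has at most $N$ coordinates in $(0,1)$. Let $\sigma_n$ be the convolution of those $\nu_{nk}$ for which $x_k=1$, and let $R_n$ be the sum of $x_kA_{nk}$ over the remaining $k$. Then $R_n\to0$, and
\[
\hat\sigma_n(\la)^q=e^{-qR_n(\la)}\prod_k\hat\nu_{nk}(\la)\longrightarrow\hat\mu(\la),\qquad\la\in\Lambda .
\]
The compact set $\{\sigma\in\I_G(\A):\hat\sigma^q=\hat\mu\text{ on }\Lambda\}$ is therefore nonempty. These sets decrease as $\Lambda$ grows, so they have a common point. By Lemma \ref{rho}, $\mu$ has a $q$th root in $\I(\A)$.
\end{proof}

Commutativity cannot be dropped from (4). On three states, run for unit time the chain whose only transition is $2\to3$, and then the chain whose only transition is $1\to2$. The resulting invertible matrix $(P_{ij})$ is the product of each row of an infinitesimal array. It has $P_{12}>0$, $P_{23}>0$ and $P_{13}=0$, which is impossible for the exponential of a Markov generator.

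We turn to arbitrary sequences $\nu_n\in\I(\A)$ and $k_n\to\infty$. Periodicity can now survive in the limit, as the odd powers of a transposition show. After passing to a subsequence, write
\[
k_n=n!\,a_n+r_n,\qquad a_n\ge n,\quad0\le r_n<n!.
\]
Taking limits in $\I_G(\A)$ along a fixed free ultrafilter, define for $t\in\Q_+$ and $j\ge1$
\[
\mu_t=\rho\big(\lim\nu_n^{*tn!a_n}\big),\qquad
\gamma_0=\rho\big(\lim\nu_n^{*r_n}\big),\qquad
\eta_j=\rho\big(\lim\nu_n^{*(n!a_n/2-jr_n)}\big).
\]
All the exponents are nonnegative integers for large $n$. By Lemma \ref{rho}, these subinstruments satisfy
\begin{equation}\label{rel}
\mu_s*\mu_t=\mu_{s+t},\qquad\gamma_0*\mu_t=\mu_t*\gamma_0,\qquad\gamma_0^{*j}*\eta_j=\mu_{1/2},
\end{equation}
as well as
\begin{equation}\label{lim}
\gamma_0*\mu_1=\rho\big(\lim\nu_n^{*k_n}\big).
\end{equation}

\begin{lem}\label{per}
Suppose that instruments $\mu_t,\gamma_0$ and subinstruments $\eta_j$ satisfy \eqref{rel}. Then $\mu=\gamma_0*\mu_1$ has the form
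\begin{equation}\label{form}
\hat\mu(\la)=\hat\alpha(\la)\,\hat\gamma(\la)\,e^{L(\la)}\,\hat\beta(\la).
\end{equation}
Here $(\B,\alpha,\beta)$ is a reduction, $L$ is an exponent on $\B$, and $\gamma\in\I(\B)$ is such that $\gamma^{*q}=\iota$ for some $q\ge1$ and $\hat\gamma(\la)$ commutes with $L(\la)$ for every $\la$.
\end{lem}

\begin{proof}
Let $(\B,\alpha,\beta)$ and $\mu_t'$ be as in Lemma \ref{rank}. Since $\hat\gamma_0(\la)$ commutes with $\hat\mu_1(\la)$, it commutes with the projection $\hat\alpha(\la)\hat\beta(\la)$. So $\gamma_1=\beta*\gamma_0*\alpha$ commutes with all $\mu_t'$, and
\[
\mu=\alpha*\gamma_1*\mu_1'*\beta,\qquad\gamma_1^{*j}*(\beta*\eta_j*\alpha)=\mu'_{1/2}.
\]
The second identity gives $|\det\hat\gamma_1(\la)|^j\ge|\det\hat\mu'_{1/2}(\la)|>0$ for all $j$. Hence $|\det\hat\gamma_1(\la)|=1$. By Proposition \ref{emb}, $\hat\mu_1'=e^{L'}$ for an exponent $L'$ commuting pointwise with $\hat\gamma_1$.

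By Lemma \ref{rev}, $\bar\gamma_1$ is an automorphism. Choose $s\ge1$ so that $\theta=\bar\gamma_1^{\,s}$ fixes the center, and apply the lemma to $\gamma_1^{*s}$. The homomorphism $z$ is now continuous, so
\[
\hat\gamma_1(\la)^s=\theta\,e^{isc(\la)},
\]
where $c(\la)$ is multiplication by a selfadjoint central element depending linearly on $\la$. The lemma also shows that $\theta$ and $c(\la)$ commute with $\hat\gamma_1(\la)$ and with $L'(\la)$. The closed group generated by $\theta$ is a compact abelian Lie group. Choose $l\ge1$ with $\theta^l$ in its identity component, and a one-parameter subgroup $e^{tS}$ with $e^{slS}=\theta^l$. Then $S$ commutes with $\hat\gamma_1(\la)$, $L'(\la)$ and $c(\la)$, and $e^{t(S+ic(\la))}$ is the transform of an instrument for every real $t$. Set
\[
\hat\gamma(\la)=\hat\gamma_1(\la)\,e^{-S-ic(\la)},\qquad L(\la)=L'(\la)+S+ic(\la).
\]
We have $\gamma^{*sl}=\iota$, and \eqref{form} holds.
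\end{proof}

\begin{thm}\label{powers}
For $\mu\in\I(\A)$, each of the following conditions implies the other two:
\begin{enumerate}
\item There are instruments $\nu_n$ and integers $k_n\to\infty$ such that $\nu_n^{*k_n}\to\mu$ weakly.
\item The instrument $\mu$ has the form \eqref{form}.
\item The instrument $\mu$ has a $k$th root in $\I(\A)$ for infinitely many $k$.
\end{enumerate}
In particular, every such limit has an infinitely divisible convolution power.
\end{thm}

\begin{proof}
Assume (1). By \eqref{lim} we have $\gamma_0*\mu_1=\mu$. Then $\gamma_0$ and all $\mu_t$ are instruments by \eqref{mono} and \eqref{rel}, so Lemma \ref{per} gives (2). If (2) holds and $k\equiv1\pmod q$, then $\hat\alpha\hat\gamma e^{L/k}\hat\beta$ is the transform of a $k$th root of $\mu$. Thus (3) holds, and (3) obviously implies (1). Finally, $\mu^{*q}$ has the transform $\hat\alpha e^{qL}\hat\beta$.
\end{proof}

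In an experiment one may observe only the sum of the outcomes, for a given initial state. Its distribution can converge although the instruments $\nu_n^{*k_n}$ are not tight. No new limit laws appear in this way.

\begin{thm}\label{laws}
For a probability measure $P$ on $\R^m$, the following two conditions are equivalent:
\begin{enumerate}
\item There are states $\varphi_n$ on $\A$, instruments $\nu_n\in\I(\A)$ and integers $k_n\to\infty$ such that $\varphi_n(\nu_n^{*k_n}(\cdot)1)\to P$ weakly.
\item There are a state $\varphi$ on $\A$ and an instrument $\mu\in\I(\A)$ of the form \eqref{form} such that $P=\varphi(\mu(\cdot)1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{powers} shows that (2) implies (1). Assume (1). We may suppose that $\varphi_n\to\varphi$. Construct $\mu_t$, $\gamma_0$ and $\eta_j$ as above. By \eqref{lim} and Lemma \ref{rho}(3),
\[
P=\varphi\big((\gamma_0*\mu_1)(\cdot)1\big).
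\]
This time $\mu_t$ and $\gamma_0$ need not be instruments. We will find a corner of $\A$ on which they are.

Let $\mathcal S$ be the commutative monoid generated by $\gamma_0$ and all $\mu_t$. Put $D=\dim\A$, $\omega=\mu_{1/(2D)}*\gamma_0$ and $\Omega=\bar\omega$. We have $\omega^{*D}*\eta_D=\mu_1$ and $\varphi(\bar\mu_11)=1$. By \eqref{mono}, $\varphi(\Omega^j1)=1$ for $0\le j\le D$. Hence $\varphi(\Omega^j(1-\Omega1))=0$ for $j<D$, and then for all $j$ by the Cayley--Hamilton theorem. So $\varphi(\Omega^j1)=1$ for all $j$. Each $\eta\in\mathcal S$ divides a power of $\omega$ within $\mathcal S$, and therefore $\varphi\circ\bar\eta$ is a state.

Let $e$ be the supremum of the support projections of these states. For $\eta\in\mathcal S$, the positive elements $1-\bar\eta1$ and $\bar\eta(1-e)$ are annihilated by all of these states. Consequently
\[
e(\bar\eta1)e=e,\qquad e\,\bar\eta(1-e)\,e=0 .
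\]
By the Schwarz inequality, $e(\eta(B)X)e$ depends only on $eXe$. For any subinstrument $\xi$, define $\xi^e(B)X=e(\xi(B)X)e$ for $X\in e\A e$. Then $\eta^e$ is an instrument on $e\A e$ for $\eta\in\mathcal S$, and $(\eta*\xi)^e=\eta^e*\xi^e$. Thus $\mu_t^e$, $\gamma_0^e$ and $\eta_j^e$ satisfy \eqref{rel}. By Lemma \ref{per}, the instrument $\mu'=(\gamma_0*\mu_1)^e$ has the form \eqref{form} on $e\A e$. Since $\varphi(e)=1$, we have $P=\varphi(\mu'(\cdot)e)$.

To return to $\A$, use the unital completely positive maps $j(X)=X+\varphi(X)(1-e)$ from $e\A e$ to $\A$ and $k(Y)=eYe$ from $\A$ to $e\A e$. They satisfy $k\circ j=\id$. Hence $\mu=j*\mu'*k$ has the form \eqref{form}, and $\varphi(\mu(\cdot)1)=P$.
\end{proof}

Centering and scaling constants can be absorbed into $\nu_n$, so Theorem \ref{laws} includes normalized sums. For $\A=\C^s$ the algebra $\B$ is commutative. By Proposition \ref{exp}, $L$ is then the exponent of a Markov additive process with at most $s$ phases. Every limit law for sums along homogeneous chains with $s$ states is thus obtained by running such a process for unit time. The process is preceded by the steps $\alpha$ and $\gamma$, and followed by the step $\beta$.

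Two examples show that finite dimensionality is essential. Both are normal channels on the algebra of bounded operators on a Hilbert space, viewed as instruments carried by zero. Convergence is understood pointwise in the weak operator topology. For the first, let $S$ be the unilateral shift with respect to a basis $e_0,e_1,\dots$, and let $U_n$ permute $e_0,\dots,e_n$ cyclically and fix the other basis vectors, so that $U_n\to S$ strongly. Conjugation by $U_n$ is the $n$th power of a channel within $2\pi/n$ of the identity in norm, and it converges to $\Phi(X)=S^*XS$. The only positive operators annihilated by $\Phi$ are the multiples of the projection onto $e_0$. Suppose that $\Phi=\Psi^2$ with $\Psi$ positive. Then $\Psi$ annihilates some nonzero positive operator, so $\Psi$ and $\Psi^2$ annihilate the same positive operators. By induction, so does $\Psi^4=\Phi^2$. But $\Phi^2$ annihilates the projection onto $e_1$, while $\Phi$ does not. Thus Theorem \ref{khin} fails.

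For the second example, let $\Phi_t$ act on the operators on $\ell^2(\Q)$ by compressing to the diagonal $\ell^\infty(\Q)$ and then translating by $t\in\Q_+$. The channel $\Phi_1$ is infinitely divisible. Suppose that $\Phi_1=\Psi_1$ for a continuous semigroup $(\Psi_t)$. Each $\Psi_t$ commutes with $\Phi_1$, so it preserves the diagonal. For $0<t<1$ it has a positive unital inverse there, and hence it acts by a permutation of $\Q$. By continuity this permutation does not depend on $t$. It then equals its own square, so it is trivial, which contradicts $\Psi_1=\Phi_1$. Thus Theorem \ref{main} fails as well.

\end{document}
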